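\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\spec#1{\mathfrak{S}(#1)}
\def\Z{\mathbb Z}
\def\up{\nearrow}
\def\dn{\searrow}

\title[A linear bound for rainbow cycles]{A linear bound for missing lengths of rainbow cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complete, edge-colored graph in which no $n$-cycle is rainbow, and put $p(n)=\gcd(n-2,4)$. Alexeev (for odd $n$) and Vojt\v{e}chovsk\'y (for even $n$) proved that the lengths of rainbow cycles of $G$ avoid an arithmetic progression with difference $p(n)$ and first term $O(n^2)$. Both asked whether the quadratic bound can be improved.

We show that $G$ has no rainbow $m$-cycle whenever $m\ge 2n-3$, $m\equiv 2\pmod{p(n)}$ and $(n,m)\ne(5,7)$. This determines all pairs $(n,m)$ with $m\ge 2n-3$ for which a rainbow $m$-cycle forces a rainbow $n$-cycle.

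The resulting threshold is exact for $n=5$, $7$, $9$. It is asymptotically within a factor of $4/3$ of the truth, since a rainbow $m$-cycle never forces a rainbow $n$-cycle when $n<m\le 3n/2-2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complete, edge-colored graph, finite or infinite. A path or cycle of $G$ is \emph{rainbow} if its edges have pairwise distinct colors. Following Ball, Pultr and Vojt\v{e}chovsk\'y \cite{BPV}, the \emph{spectrum} $\spec{G}$ consists of $2$ and of all $n\ge 3$ for which $G$ has no rainbow $n$-cycle. Any chord of a rainbow cycle cuts off at least one rainbow cycle, so
\begin{equation}\label{Eq:Monoid}
    n,\,m\in\spec{G}\quad\Longrightarrow\quad n+m-2\in\spec{G}.
\end{equation}

Which other lengths must belong to a spectrum that contains $n\ge 3$? The following is known.
\begin{enumerate}
\item[(i)] The sets $\{2,4,6,\dots\}$ and $\{2,6,10,\dots\}$ are spectra; see \cite{BPV} and \cite{A}, respectively.
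\item[(ii)] If $n\in\spec{G}$ is odd, then $\spec{G}$ contains $3n-6$ and every $m\ge 2n^2-13n+23$ (Alexeev \cite{A}).
\item[(iii)] If $n\in\spec{G}$ and $n\equiv 2\pmod 4$, then $\spec{G}$ contains a progression $\{N+4j\;|\;j\ge 0\}$ with $N\le (9/4)n^2-18n+37$ (Vojt\v{e}chovsk\'y \cite{V}).
\item[(iv)] If $n\in\spec{G}$ and $4$ divides $n$, then $\spec{G}$ contains a progression $\{N+2j\;|\;j\ge 0\}$ with $N\le (9/2)n^2-39n+86$ (Vojt\v{e}chovsk\'y \cite{V}).
\end{enumerate}
The differences $1$, $4$, $2$ in (ii)--(iv) are the values of $p(n)=\gcd(n-2,4)$, and they are optimal by (i). The quadratic bounds arise by placing a few lengths in $\spec{G}$ and then applying \eqref{Eq:Monoid} and the Frobenius coin-exchange problem.

For odd $n$, let $g(n)$ be the least $M$ such that $n\in\spec{G}$ always implies $m\in\spec{G}$ for all $m\ge M$. Alexeev \cite{A} found $g(5)=8$, $g(7)=11$, $g(9)=15$ by computer, and asked whether $g(n)$ is subquadratic. The same question for all $n$ is the first problem in \cite{V}. We know of no later improvement of (ii)--(iv).

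We prove that the correct order is linear. By Theorem \ref{Th:Main}, all three progressions can be started at $2n-2$, and at $2n-3$ when $n\ne 5$ is odd. Together with a construction, this gives
\begin{displaymath}
    (3n-3)/2\le g(n)\le 2n-3\qquad\text{for every odd $n\ge 7$.}
\end{displaymath}
We do not determine the exact threshold for general $n$.

The proof of Theorem \ref{Th:Main} needs no computer. From earlier work it uses only \eqref{Eq:Monoid} and the implication $5\in\spec{G}\Rightarrow 9\in\spec{G}$ contained in (ii).

\section{The notation and technique}

Fix $n\in\spec{G}$ with $n\ge 5$, and let $k=n-1$. We write $\gamma(x,y)$ for the color of the edge $(x,y)$. The hypothesis on $G$ will often be used in this form:
\begin{equation}\label{Eq:P}
\parbox{0.8\textwidth}{if a rainbow path with $k$ edges joins $x$ to $y$, then $\gamma(x,y)$ is one of its colors.}
\end{equation}

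Suppose that $C$ is a rainbow $m$-cycle with $2k-1\le m\le 3k-2$. Label its vertices and colors by $\Z_m$ so that $\gamma(i,i+1)=i$. Intervals of integers $[x,y]$ and $[x,y)$ are read modulo $m$. As in \cite{A}, $x\up y$ is the path $x,x+1,\dots,y$ and $x\dn y$ is the path $x,x-1,\dots,y$. An arrow $\to$ denotes a single edge. Put
\begin{displaymath}
    r=m-2k+1,\qquad T=3k-1-m=k-r.
\end{displaymath}

An edge $(x,y)$ with $2\le y-x<m$ is a \emph{shortcut} if $\gamma(x,y)\in[x,y)$. Replacing $x\up y$ by the shortcut keeps $C$ rainbow and shortens it by $y-x-1$. Several shortcuts can be used at once if their intervals $[x,y)$ are disjoint.

The edges $(i,i+k)$ are called \emph{jumps}. By \eqref{Eq:P},
\begin{displaymath}
    \gamma(i,i+k)=i+f(i)\qquad\text{with } 0\le f(i)\le k-1.
\end{displaymath}
Reversing the orientation of $C$ changes the value of $f$ at every jump to $k-1-f$.

The method of restricting the colors of chords by well-chosen $n$-cycles is that of \cite{A} and \cite{V}. The next lemma is the general form of their opening step, which is the case $t=1$ in \cite{A} and the cases $t=2$, $3$ in \cite[Lemmas 3.1, 4.1]{V}.

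\begin{lemma}\label{Lm:Overlap}
Assume that $T=2t$ is even, and let $s=k-t$. Then $F=\{i\;|\;f(i)<t\}$ is invariant under adding $s$, and $f(i)\ge s$ for every $i\notin F$.
\end{lemma}
\begin{proof}
The cycle $i+s\up i+k\to i\dn i+s+k-m\to i+s$ has $m-2k+2t+2=n$ edges. Its edges on $C$ have colors $[i+s,i+k)\cup[i+s+k,i+m)$, and its two jumps have colors in $[i,i+k)$ and $[i+s,i+s+k)$. Since it is not rainbow, one of the jumps has its color in $[i+s,i+k)$. Hence $f(i)<s$ implies $f(i+s)<t$. Now $t\le s$, so $F'=\{i\;|\;f(i)<s\}$ satisfies $F'+s\subseteq F\subseteq F'$. These finite sets are therefore equal.
\end{proof}

The length $2n-3$ is treated in Section \ref{Sc:First}. For greater lengths we take a minimal counterexample and show that $C$ splits into segments, such that all jumps starting in one segment have the same color. Each segment can then be left along various edges of known color. Most of them point backward, and from them we assemble a forbidden rainbow cycle.

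\section{The length $2n-3$}\label{Sc:First}

\begin{theorem}\label{Th:First}
If $n\ge 7$ is odd and $n\in\spec{G}$, then $2n-3\in\spec{G}$.
\end{theorem}
\begin{proof}
Let $C$ be a rainbow cycle of length $m=2k-1$. Then $T=k=2t$ and $s=t\ge 3$. As $t$ is coprime to $m=4t-1$, Lemma \ref{Lm:Overlap} shows that $F$ is $\Z_m$ or empty. After reversing $C$ if necessary, $f(i)<t$ for all $i$.

For $1\le j\le t$, consider the $n$-cycle
\begin{displaymath}
    i\to i+k\to i+1\up i+j\to i+j+k\up i+m.
\end{displaymath}
Its colors are $[i+1,i+j)\cup[i+j+k,i+m)$ and those of the jumps starting at $i$, $i+k$, $i+j$. If $f(i)=0$, it is rainbow for $j=f(i+k)+1$. Thus $f$ has no zeros. If $f(i+k)<f(i)$, it is then rainbow for $j=f(i)$. Thus $f(i+k)\ge f(i)$ for all $i$. Since $\gcd(k,m)=1$, the function $f$ is a constant $a$, with $1\le a<t$.

Suppose that $2a\le t$. Then $3a\le k-2$ (we need $t\ge 3$ here). The $n$-cycle
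\begin{displaymath}
    0\to k\up k+a\to a+1\up 2a+1\to k+2a+1\up m
\end{displaymath}
has jumps of colors $a$, $k+2a$, $3a+1$, and it is rainbow.

Hence $2a>t$, and $e=t-a$ satisfies $2\le 2e<t$. The following three paths join $2e$ to $0$ and have $k$ edges each. Their colors are listed on the right.
\begin{align*}
    &2e\up e+k-1\to e\dn 0, && [0,e)\cup[2e,e+k-1)\cup\{t+k-1\},\\
    &2e\dn e\to e+k\up m, && [e,2e)\cup\{t\}\cup[e+k,m),\\
    &2e\to 2e+k\dn k+1-a\to 1-a\up 0, && \{1,k-a\}\cup[k+1-a,k+2e)\\
    & && \quad\cup[2k-a,m).
\end{align*}
All three are rainbow. The first two share only the colors $t$ and $t+k-1$, and the third has neither of these. This contradicts \eqref{Eq:P}.
\end{proof}

\section{Segments}\label{Sc:Segments}

In Sections \ref{Sc:Segments}--\ref{Sc:Opposite}, assume that $n\ge 3$ lies in $\spec{G}$ and that $m$ is the least integer with
\begin{displaymath}
    m\ge 2n-2,\qquad m\equiv 2\pmod{p(n)},\qquad m\notin\spec{G}.
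\end{displaymath}
Our goal is a contradiction. By \eqref{Eq:Monoid}, $2k\in\spec{G}$ and $m-(k-1)\notin\spec{G}$. Since $p(n)$ divides $k-1$, minimality gives $2k+1\le m\le 3k-2$. This forces $n\ge 5$, and
\begin{displaymath}
    2\le r\le k-1,\qquad 1\le T\le k-2.
\end{displaymath}
Also $(n,m)\ne(5,9)$ by \cite{A}. We claim that
\begin{equation}\label{Eq:Min}
    m-j\in\spec{G}\quad\text{if}\quad
    \begin{cases}
    n\text{ is odd and }1\le j\le r-1,\text{ or}\\
    n\not\equiv 2\pmod 4\text{ and }j=2,\text{ or}\\
    n\equiv 2\pmod 4\text{ and }j=4.
    \end{cases}
\end{equation}
Indeed, $r\ge 3$ when $n$ is even, and $r\ge 5$ when $n\equiv 2\pmod 4$. So \eqref{Eq:Min} follows from minimality, except when $j=r=2$, in which case it is Theorem \ref{Th:First}.

Let $C$ be a rainbow $m$-cycle. When $T$ is even, $t$ and $s$ are as in Lemma \ref{Lm:Overlap}. When $m$ is even, put $h=(r+1)/2$, so that $2\le h\le k/2$. Define
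\begin{align*}
    R&=\{i\;|\;f(i+j)=f(i)-j\text{ for }0\le j\le f(i)\},\\
    L&=\{i\;|\;f(i-j)=f(i)+j\text{ for }0\le j\le k-1-f(i)\}.
\end{align*}
Thus $i\in R$ means that the color of the jump $(i,i+k)$ is shared by all later jumps passing over the edge of $C$ with that color. The set $L$ is the mirror image of $R$, and reversing $C$ interchanges the two. Note that $f(i)=0$ implies $i\in R$, and $f(i)=k-1$ implies $i\in L$.

If $T$ is even then $t<s$, and $f$ omits the value $t$ by Lemma \ref{Lm:Overlap}. Consequently
\begin{equation}\label{Eq:RF}
    R\subseteq F\quad\text{and}\quad L\cap F=\emptyset\qquad\text{when $T$ is even.}
\end{equation}

\begin{lemma}\label{Lm:RL}
For every $x$, at least one of the following holds:
\begin{enumerate}
\item[(a)] $x\in R$ and $\gamma(x,x+2k-1)=x+f(x)$;
\item[(b)] $x+k-1\in L$ and $\gamma(x,x+2k-1)=x+k-1+f(x+k-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
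Apply \eqref{Eq:P} to the rainbow paths $x\up i\to i+k\up x+2k-1$ for $i\in[x,x+k-1]$. We see that $\gamma(x,x+2k-1)=x+q$ with $0\le q\le 2k-2$, and that $\gamma(i,i+k)=x+q$ for every such $i$ with $i\le x+q<i+k$. This is (a) if $q\le k-1$, and (b) if $q\ge k-1$.
\end{proof}

Let $d=s$ if $m$ is odd or $m\equiv n\equiv 0\pmod 4$, and let $d=h$ otherwise. In these two cases, respectively,
\begin{displaymath}
    m=2d+(k-1)\qquad\text{and}\qquad m=2d+2(k-1).
\end{displaymath}
Hence $m-2(d-1)$ is $n$ or $2n-2$, and belongs to $\spec{G}$. Moreover, $d\le k-1$ and $3d\le m$. Finally, $g=\gcd(d,k-1)$ is odd: if $n$ is odd then so is $k-1$, and if $n$ is even then the displayed equations show that $d$ is odd.

\begin{lemma}\label{Lm:Periodic}
If $R$ and $L$ are both nonempty, then they partition $\Z_m$ and are invariant under adding $g$.
\end{lemma}
\begin{proof}
By Lemma \ref{Lm:RL}, $(\Z_m\setminus R)+k-1\subseteq L$. If $R\cap L=\emptyset$, it follows by counting that $L=\Z_m\setminus R$ and that $L$ is invariant under adding $k-1$. So it suffices to prove that $R\cap L=\emptyset$ and, given this, that $R+d\subseteq R$. For $d=s$ both statements follow from \eqref{Eq:RF} and Lemma \ref{Lm:Overlap}.

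Let $d=h$. We first show that
\begin{equation}\label{Eq:h}
    f(w)<h\quad\Longrightarrow\quad w+h\in R\ \text{ and }\ f(w+h)<k-h.
\end{equation}
Put $x=w-h+1$ and $y=w+h$, so that $y+2k-1\equiv x$. The path $x\up w\to w+k\dn y$ has $k$ edges and is rainbow, with colors in $[x,w+k)$. On the other hand, $\gamma(x,y)\in[y,x+m)$ by Lemma \ref{Lm:RL}. Hence $\gamma(x,y)\in[y,y+k-h)$. Alternative (b) of Lemma \ref{Lm:RL} is thus impossible at $y$, and (a) gives \eqref{Eq:h}.

If $i\in R$, then $i+1\in R$ when $f(i)>0$, and $i+h\in R$ when $f(i)=0$. So any $h$ consecutive residues include an element of $R$. By symmetry, they also include an element of $L$.

Suppose that $f(i)\ge h$ for some $i\in R$. Then $[i,i+h)\subseteq R$, so $R\cap L\ne\emptyset$. Therefore there is $z$ with $f(z+j)=k-1-j$ for $0\le j\le k-1$. Choose $i'\in R\cap[z-h,z)$ and let $w=i'+f(i')$. Then $f(w)=0$, and $w<z$ because $f(z)=k-1$. Now $w+h\in[z,z+h)$ gives $f(w+h)\ge k-h$, contrary to \eqref{Eq:h}.

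Hence $f<h$ on $R$, and $R+h\subseteq R$ by \eqref{Eq:h}. Symmetrically, $f\ge k-h\ge h$ on $L$, so $R\cap L=\emptyset$.
\end{proof}

\begin{proposition}\label{Pr:Pure}
One of the sets $R$, $L$ is empty, and the other is $\Z_m$.
\end{proposition}
\begin{proof}
By Lemma \ref{Lm:RL}, we need only exclude that both are nonempty. Suppose they are. Then Lemma \ref{Lm:Periodic} applies, $g\ge 3$, and there is $c\in R$ with $c+1\in L$. Necessarily $f(c)=0$ and $f(c+1)=k-1$, that is, $\gamma(c,c+k)=c$ and $\gamma(c+1,c+k+1)=c+k$. Therefore
\begin{displaymath}
    C':\quad c\to c+k\dn c+1\to c+k+1\up c+m
\end{displaymath}
is another rainbow $m$-cycle. Number the positions on $C'$ so that each vertex $i\notin[c+1,c+k]$ has position $i$. For $i\notin[c+1,c+k-1]$, the edge of $C'$ between positions $i$ and $i+1$ still has color $i$.

Define $f'$, $R'$, $L'$ for $C'$ in terms of positions. The jumps of $C'$ at positions $c$ and $c+1$ are the edges $(c,c+1)$ and $(c+k,c+k+1)$. So $f'(c)=0$ and $f'(c+1)=k-1$, whence $c\in R'$ and $c+1\in L'$. Thus Lemma \ref{Lm:Periodic} applies to $C'$ too.

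Let $j_0=(g-1)/2$, and let $1\le j\le k-1$ with $j\equiv j_0\pmod g$. The positions $c-j$ and $c+1+j$ are congruent to $c-j_0$ modulo $g$. There are two alternatives.
\begin{itemize}
\item If $c-j_0\in R'$, consider the jump of $C'$ at position $c-j$, which is the edge $(c-j,c+1+j)$. As $c-j\in R'$ and $c+1\notin R'$, its color lies in $[c-j,c]$.
\item If $c-j_0\in L'$, consider the jump at position $c+1+j$, which is the edge $(c+k-j,c+k+1+j)$. As $c+1+j\in L'$ and $c\notin L'$, its color lies in $[c+k,c+k+j]$.
\end{itemize}
So there is $e(c)\in\{c,c+k\}$ such that $(e(c)-j,\,e(c)+1+j)$ is a shortcut of $C$ for all these $j$.

The same holds with $c+d$ and $c+2d$ in place of $c$. Two of the three fall under the same alternative, and give $e$, $e'$ with $e'-e\in\{d,2d\}$. Since $3d\le m$, the cyclic distance of $e$ and $e'$ is at least $d$. Use the shortcut with $j=j_0$ at $e$, and the one with $j=d-1-j_0$ at $e'$. Their intervals are disjoint, so we obtain a rainbow cycle of length $m-2(d-1)\in\spec{G}$, a contradiction.
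\end{proof}

From now on, orient $C$ so that $R=\Z_m$ and $L=\emptyset$. Cut $C$ into \emph{segments} by deleting the edges $(c,c+1)$ with $f(c)=0$. Then $\sigma(x)=x+f(x)$ is the last vertex of the segment containing $x$. Let $\ell$ be the largest number of vertices in a segment. We have $\ell\le k-1$ because $L=\emptyset$, and $\ell\le t$ when $T$ is even, by \eqref{Eq:RF}.

Call $x\to y$ an \emph{exit} if $\gamma(x,y)=\sigma(x)$. For every $x$, the edges
\begin{displaymath}
    x\to x+k,\qquad x\to x-r,\qquad \sigma(x)\to\sigma(x)+1
\end{displaymath}
are exits, the second one by Lemma \ref{Lm:RL}. A \emph{step} is an edge of $C$ inside a segment, traversed in either direction. A path or cycle made of steps and exits is rainbow if its exits start in distinct segments.

\begin{lemma}\label{Lm:Back}
Let $1\le a\le r-1$, and let $y$ be one of the first $a+1$ vertices of its segment. Put $x=y-2a-1$. Then $(x,y)$ is a shortcut or $y\to x$ is an exit.
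\end{lemma}
\begin{proof}
Let $w=x+a$ and $z=w+2k-1$. Then $\sigma(w)<y$ and $y+k\le z<x+m$. For each $j\in[y,z-k]$, the path
\begin{displaymath}
    x\up w\to z\dn j+k\to j\dn y
\end{displaymath}
has $k$ edges, of colors $[x,w)\cup\{\sigma(w)\}\cup[y,j)\cup\{\sigma(j)\}\cup[j+k,z)$. It is rainbow. Suppose that $(x,y)$ is not a shortcut, and let $c=\gamma(x,y)$. By \eqref{Eq:P}, $c\in[y,z)$, and $\sigma(j)=c$ whenever $j\in[y,z-k]$ and $j\le c<j+k$. If $c\ge y+k$, then $j=c-k+1$ has $f(j)=k-1$, which is impossible. Hence $c<y+k$, and $j=y$ gives $c=\sigma(y)$.
\end{proof}

Combining Lemma \ref{Lm:Back} with \eqref{Eq:Min}, we obtain:

\begin{corollary}\label{Cr:Back}
Let $u$ be the first vertex of a segment.
\begin{enumerate}
\item[(i)] If $n\not\equiv 2\pmod 4$, then $u\to u-3$ is an exit. So is $u+1\to u-2$, provided that $u+1$ lies in the segment of $u$.
\item[(ii)] If $n\equiv 2\pmod 4$, then $u\to u-5$ is an exit.
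\item[(iii)] If $n$ is odd, then $u\to u-D$ is an exit for every odd $D\in[3,r]$.
\end{enumerate}
\end{corollary}

\begin{lemma}\label{Lm:Single}
If $n$ is odd, then $\ell\ge 2$.
\end{lemma}
\begin{proof}
If $\ell=1$, all edges $x\to x+1$ and $x\to x-3$ are exits. Since $k$ is even,
\begin{displaymath}
    0\to k\to k-3\to k-2\to k-5\to k-4\to\cdots\to-1\to 0
\end{displaymath}
is then a rainbow $n$-cycle.
\end{proof}

A \emph{descent} is a path $v=v_0>v_1>\dots>v_q=v'$ in which every edge is a step or an exit into a different segment. Its \emph{weight} is $q+(v-v')$. So a step has weight $2$, and an exit $x\to x-D$ has weight $D+1$. A descent with $v-v'<k$ is rainbow, and its colors lie in $[v',\sigma(v)]\setminus\{\sigma(v')\}$.

\begin{lemma}\label{Lm:Close}
There is no descent of weight $T$ with at least $\ell-r$ edges.
\end{lemma}
\begin{proof}
Let such a descent lead from $v$ to $v'$ in $q$ edges. Then $v-v'=T-q\le k-\ell$. Close it up by
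\begin{displaymath}
    v'\to v'+k\up v-k+m\to v.
\end{displaymath}
The resulting cycle has $q+2+(m-2k+v-v')=T+r+1=n$ edges. The descent and the first jump have distinct colors in $[v',\sigma(v)]$, and $\sigma(v)\le v+\ell-1<v'+k$. The remaining edges have distinct colors in $[v'+k,\sigma(v-k+m)]$, and $\sigma(v-k+m)\le v-k+m+\ell-1<v'+m$. So the cycle is rainbow, a contradiction.
\end{proof}

\section{The case of equal parity}

Recall that $T=3n-4-m$, so $T$ is even exactly when $m\equiv n\pmod 2$.

\begin{proposition}\label{Pr:Equal}
The integers $m$ and $n$ do not have the same parity.
\end{proposition}
\begin{proof}
Suppose that $T$ is even, so that $2\ell\le T$. Let $D=5$ if $n\equiv 2\pmod 4$, and $D=3$ otherwise.

Assume first that $2\ell\ge D+1$. Start at the last vertex of a largest segment. Descend by steps whenever possible, and use the exit $u\to u-D$ of Corollary \ref{Cr:Back} at every first vertex $u$. The first $\ell-1$ edges are steps, of total weight less than $T$. Stop as soon as the weight is at least $T$. It then equals $T+2b$ with $2b<D+1$, so $b\le\ell-1$ and $b\le 2\le r$. Deleting the first $b$ steps leaves a descent of weight $T$ with at least $\ell-b$ edges, contrary to Lemma \ref{Lm:Close}.

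By Lemma \ref{Lm:Single}, two cases remain: $n\equiv 2\pmod 4$ with $\ell\le 2$, and $n\equiv 0\pmod 4$ with $\ell=1$. In both, Lemma \ref{Lm:Back} applies with $a=1$ to every vertex $y$.

Let $n\equiv 2\pmod 4$. Then $4$ divides $T$. Since $m-4\in\spec{G}$, no two shortcuts of the form $(x,x+3)$ have disjoint intervals. So $C$ contains a path with $m-3$ edges that spans no such shortcut. Along it, $T/4$ successive exits $y\to y-3$ form a descent of weight $T$. As $\ell\le r$, this contradicts Lemma \ref{Lm:Close}.

Let $n\equiv 0\pmod 4$. Now every $y\to y-3$ is an exit. If $4$ divides $m$, then it divides $T$, and we finish as before. Otherwise $m\equiv 2n-2\pmod 4$, so $m-4\in\spec{G}$ by minimality. But
\begin{displaymath}
    0\to-3\to-6\to-9\to-8\to-11\to-10\to\cdots\to-m-1\to-m,
\end{displaymath}
where the differences after the vertex $-6$ alternate between $-3$ and $1$, is a rainbow $(m-4)$-cycle.
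\end{proof}

\section{The case of opposite parity}\label{Sc:Opposite}

It remains to treat odd $n$ and even $m$. Here $k$ is even, $r=2h-1$ and $T$ are odd, and $\ell\ge 2$.

\begin{lemma}\label{Lm:T1}
We have $T\ge 3$.
\end{lemma}
\begin{proof}
If $T=1$ then $r=k-1$. Let $c$ be the last vertex of a segment. The $n$-cycle $c\to c+k\to c+1\to c+2-k\up c$ has colors $c$, $\sigma(c+k)$, $\sigma(c+1)$ and $[c+2k,c+m)$. Since $\ell\le k-1$, it is rainbow.
\end{proof}

\begin{lemma}\label{Lm:Long}
We have $\ell<h$.
\end{lemma}
\begin{proof}
Suppose that $\ell\ge h$, and let $S=[0,\ell-1]$ be a largest segment. We build a rainbow $n$-cycle by moving backward along the two halves of $C$ simultaneously.

Put $N=m/2=k+h-1$ and $E=N-\ell+1>h$. Call $A_j=-j$ and $B_j=N-j$ the vertices of \emph{depth} $j$ on \emph{sides} $A$ and $B$. A jump from depth $j$ leads to depth $j+h-1$ on the other side, and $S=\{B_E,\dots,B_N\}$ with $B_N=A_0$. The vertices of depths $1,\dots,E$ form the \emph{ladder}. No segment meets both sides of the ladder, for it would contain $[-1,\ell-1]$ or $[N-1,N+\ell-1]$. For a ladder vertex $v$, let $\delta(v)$ be the depth, on the side of $v$, of the first vertex of its segment.

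Define odd numbers $D_A=D_B=h-1$ if $h$ is even, and $D_A=h$, $D_B=h-2$ if $h$ is odd. Call a path from $0$ to $X_j$, where $X\in\{A,B\}$ and $0\le j\le E$, \emph{good} if:
\begin{itemize}
\item it consists of steps and exits, and meets $S$ only in $0$;
\item its exits start in distinct segments, none of which contains $X_j$;
\item it has $j$ edges if $X=A$, and $j+D_A+1-h$ edges if $X=B$.
\end{itemize}
A good path is a \emph{stage} if $X_j$ is the first vertex of its segment and no segment met by the path, other than $S$, contains a ladder vertex of depth greater than $j$. The trivial path at $A_0$ is a stage.

No good path ends at $A_j$ with $j>E-h$. Otherwise we jump to $B_{j+h-1}$, which lies in $S$ because $\ell\ge h$, and descend by steps to $0$. This gives a rainbow cycle of length $j+1+N-(j+h-1)=n$.

Similarly, no stage ends at $B_j$ with $j\ge E-D_A$. Note that $j<E$, as $B_E\in S$. If $D_A\ge 3$, the exit $B_j\to B_{j+D_A}$ of Corollary \ref{Cr:Back}(iii) ends in $S$, and descending to $0$ gives a rainbow cycle of length $N+2-h=n$. If $D_A=1$, then $h=2$ and $j=E-1$, and a jump extends the stage to a good path ending at $A_E$.

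Now take a stage ending at $X_j$ with $j$ as large as possible. By the last two paragraphs, $j+h\le E$. Let $Y$ be the other side and $D=D_X$. Consider the two continuations
\begin{align*}
    \text{(stay)}\quad& X_j\to Y_{j+h-1}\up Y_{j+1}\to X_{j+h},\\
    \text{(switch)}\quad& X_j\to X_{j+D}\up X_{j+1}\to Y_{j+h}.
\end{align*}
If $D=1$, the switch is replaced by the single jump $X_j\to Y_{j+h-1}$. The number of edges added, minus the gain in depth, is $0$ for the stay and $D+1-h$ for the switch. Since $D_A+D_B=2h-2$, both respect the edge count required of a good path.

If $j+h=E$, use the continuation that ends on side $A$. If $j+h<E$, stay when $\delta(X_{j+h})\ge\delta(Y_{j+h})$, and switch otherwise. All new vertices lie on the ladder, outside $S$, at depths greater than $j$, so their segments have not been met before. The last vertex is on the side opposite to the other new vertices. Thus the extended path is good. In particular $j+h<E$, as otherwise it would end on side $A$ at depth at least $E-1>E-h$.

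Continue by backward steps to the first vertex of the current segment. On side $B$ this vertex has depth less than $E$. On side $A$ it has depth at most $E-h$, since no good path goes deeper. By our choice of continuation, and because $D\le h$, its depth is at least $\delta(v)$ for every new vertex $v$. We have therefore reached a deeper stage, a contradiction.
\end{proof}

\begin{proposition}\label{Pr:Opposite}
The case of odd $n$ and even $m$ is impossible.
\end{proposition}
\begin{proof}
We know that $2\le\ell<h\le k/2$ and $T\ge 3$. Let $0$ be the last vertex of a largest segment, and let $c=\gamma(0,2)$. We exclude every value of $c$. First, $c\notin\{0,1\}$ because $m-1\in\spec{G}$.

For every even $W\ge 0$ there is a descent $Q_W$ of weight $W$ starting at $0$, obtained as follows. Begin with one step if $W\equiv 2\pmod 4$. Then repeatedly add weight $4$: by an exit $y\to y-3$ if the current vertex $y$ is one of the first two of its segment (Corollary \ref{Cr:Back}(i)), and by two steps otherwise. Let $Q_W$ have $q$ edges and end at $-x$. At least $\ell-2$ steps precede its first exit, so
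\begin{equation}\label{Eq:q}
    q+x=W,\qquad x\ge W/2,\qquad q\ge\min(\ell-1,W/2).
\end{equation}

For $2\le w\le k/2$, put $W=k-2w$ and let $P_w$ be $Q_W$ followed by
\begin{displaymath}
    -x\to k-x\up k+w\to w\dn 2.
\end{displaymath}
This path joins $0$ to $2$ and has $W+2w=k$ edges. Its colors lie in
\begin{displaymath}
    [2,w)\cup\{\sigma(w)\}\cup[k-x,k+w)\cup[m-x,m].
\end{displaymath}
By \eqref{Eq:q}, $k-x=2w+q\ge w+\min(w+\ell-1,k/2)>w+\ell$. Hence $\sigma(w)<k-x$ and $k+w<m-x$, so $P_w$ is rainbow. By \eqref{Eq:P}, $c$ occurs on every $P_w$. In particular $c$ is a color of $C$, and we may take $c\in[2,m)$.

If $c<\sigma(2)$, then $P_2$ avoids $c$.

If $\sigma(2)<c<k$, let $u$ be the first vertex of the segment of $c$, and let $w=\min(u-1,k/2)$. Then $\sigma(w)<c$. Also $c<k-x$, since either $c\le w+\ell$ or $x=0$. So $P_w$ avoids $c$.

If $c\ge k+2$, let $w=\min(c-k,k/2)$. Then $k+w\le c<m-x$, so $P_w$ avoids $c$.

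If $c\in\{k,k+1\}$, choose a last vertex $w$ of a segment with $r-\ell<w\le r$. Note that $w>h$. Put $W=k+r-1-2w$, which is even and nonnegative, and follow $Q_W$ by
\begin{displaymath}
    -x\to k-x\up k+w-r\to k+w\to w\dn 2.
\end{displaymath}
Both $\ell-1$ and $W/2$ are at least $r-w$, so \eqref{Eq:q} gives $x\ge r-w$ and $q\ge r-w$. Thus $w<k-x\le k+w-r$. We have a path from $0$ to $2$ with $W+2w-r+1=k$ edges, whose colors lie in
\begin{displaymath}
    [2,w]\cup[k-x,k+w-r)\cup\{\sigma(k+w)\}\cup[m-x,m].
\end{displaymath}
Since $k+2\le\sigma(k+w)\le 2k-x+\ell-2<m-x$, it is rainbow and avoids $c$, contrary to \eqref{Eq:P}.

Only $c=\sigma(2)$ is left. Then $2\to 0$ is an exit of weight $3$ into a different segment. Together with $Q_{T-3}$ it forms a descent of weight $T$. As $\ell\le r$, this contradicts Lemma \ref{Lm:Close}.
\end{proof}

\section{Main result}

\begin{theorem}\label{Th:Main}
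Let $G$ be a complete, edge-colored graph, and let $3\le n\in\spec{G}$.
\begin{enumerate}
\item[(i)] If $n$ is odd, then $\spec{G}$ contains every $m\ge 2n-2$. It also contains $2n-3$ if $n\ne 5$.
\item[(ii)] If $n\equiv 2\pmod 4$, then $\{2n-2+4j\;|\;j\ge 0\}\subseteq\spec{G}$.
\item[(iii)] If $n\equiv 0\pmod 4$, then $\{2n-2+2j\;|\;j\ge 0\}\subseteq\spec{G}$.
\end{enumerate}
\end{theorem}
\begin{proof}
If some $m\ge 2n-2$ with $m\equiv 2\pmod{p(n)}$ were missing from $\spec{G}$, the least such $m$ would be as in Section \ref{Sc:Segments}. For even $n$ it is even, so Propositions \ref{Pr:Equal} and \ref{Pr:Opposite} exclude all cases. The statement about $2n-3$ is trivial for $n=3$, and is Theorem \ref{Th:First} for $n\ge 7$.
\end{proof}

Say that $m$ \emph{forces} $n$ if every complete, edge-colored graph with a rainbow $m$-cycle has a rainbow $n$-cycle.

\begin{corollary}\label{Cr:Forces}
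Let $n\ge 3$, $m\ge 2n-3$ and $(n,m)\ne(5,7)$. Then $m$ forces $n$ if and only if $\gcd(n-2,4)$ divides $m-2$.
\end{corollary}
\begin{proof}
Sufficiency is Theorem \ref{Th:Main}. Necessity follows from the spectra $\{2,4,6,\dots\}$ of \cite{BPV} and $\{2,6,10,\dots\}$ of \cite{A}.
\end{proof}

Finally, we show that the threshold cannot be lowered below $3n/2-O(1)$.

\begin{proposition}\label{Pr:Lower}
If $n<m\le 3n/2-2$, there is an infinite, complete, edge-colored graph with a rainbow $m$-cycle and no rainbow $n$-cycle.
\end{proposition}
\begin{proof}
Let $k=n-1$ and $b=m-n$, so that $b\ge 1$ and $k\ge 2b+3$. Let $H$ consist of the path $0\up k+b$, colored by $\gamma(i,i+1)=i$, and the chords $(i,i+k)$ for $0\le i\le b$. Give such a chord color $b+1$ if $2i\le b$, and color $k-1$ otherwise. Extend $H$ to an infinite complete graph by giving all other edges one new color. Then $0\up k+b\to 0$ is a rainbow $m$-cycle.

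We claim that the ends of every rainbow path $P$ with $k$ edges in $H$ are joined by an edge of $H$ whose color occurs on $P$. This suffices: from a rainbow $n$-cycle we could delete the edge of the new color, or any edge if there is none, and obtain a path violating the claim.

If $P$ has no chord, then $P=i\up i+k$, and $(i,i+k)$ is the required edge. If $P$ has two chords, it avoids $(b+1,b+2)$ and $(k-1,k)$. It then lies in $[0,b+1]\cup[k,k+b]$, which has only $2b+3\le k$ vertices, a contradiction.

Let $(i,i+k)$ be the only chord of $P$. If $2i\le b$, the two remaining pieces of $P$ lie in $[0,b+1]$ and $[b+2,k+b]$. They have at most $b+1-i$ and $k+i-b-2$ edges, respectively, with equality only if they end at $b+1$ and $b+2$. These bounds add up to $k-1$, so the ends of $P$ are $b+1$ and $b+2$. If $2i>b$, the pieces lie in $[0,k-1]$ and $[k,k+b]$ and have at most $k-1-i$ and $i$ edges. In the same way, the ends of $P$ are $k-1$ and $k$. In both cases the edge joining the ends has the color of the chord.
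\end{proof}

\begin{corollary}
For every odd $n\ge 7$ we have $(3n-3)/2\le g(n)\le 2n-3$.
\end{corollary}

\section{Comments and suggestions for future research}

\subsection{Comments}

1) The upper bounds of Theorem \ref{Th:Main}(i) for $n=5$, $7$, $9$ are $8$, $11$, $15$, exactly the values of $g(n)$ computed in \cite{A}. So the exception $(5,7)$ is genuine, and $2n-3$ cannot be replaced by $2n-4$ for all odd $n\ge 7$. For $n=11$, the bound $g(11)\le 34$ of \cite{A} becomes $g(11)\le 19$.

2) Theorem \ref{Th:Main} contains the two key implications of \cite{V}: $3n-8\in\spec{G}$ for even $n\in\spec{G}$, and $3n-10\in\spec{G}$ when moreover $4$ divides $n$. It includes the case $n=16$ of the latter, which was left open there.

3) Read in the other direction, Theorem \ref{Th:Main} is a pancyclicity statement. A rainbow $m$-cycle forces rainbow cycles of all odd lengths from $3$ to $m/2+1$. If $m\equiv 2\pmod 4$, it forces all lengths in this range.

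\subsection{Suggestions for future research}

1) Alexeev \cite{A} asked for all pairs $(n,m)$ such that $m$ forces $n$. For $m>n$, Corollary \ref{Cr:Forces} and Proposition \ref{Pr:Lower} leave only the range $3n/2-2<m<2n-3$. Our method does not reach into it, because Lemma \ref{Lm:RL} needs $2n-2$ vertices on the cycle. Decide this range.

2) Does $g(n)/n$ converge as $n$ runs through the odd integers? All its limit points lie in $[3/2,2]$.

\end{document}
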